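\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ur}{\mathrm{ur}}
\renewcommand{\phi}{\varphi}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
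\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}
\title[Recovering the parameter from the zeta-function]{The zeta-function nearly determines the parameter of a monomial deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how often two members of a one-parameter family over $\F_q$ have the same zeta-function, for $q$ a large power of a fixed prime. We show that there are $O(q^{1+2/(\gamma+2)})$ such pairs, where $\gamma$ is an invariant of the monodromy and the generic slopes.

It follows that the Dwork family of degree $d$ has $\gg q^{1-\varepsilon}$ distinct zeta-functions, with $\varepsilon$ exponentially small in $d$. Bounds with arbitrarily small $\varepsilon$ also hold for the isogeny classes of Jacobians in monomial deformations of Fermat curves, and for the values of Kloosterman sums.

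Along the way (Theorem~\ref{thmIndep}) we prove that the $p$-adic logarithms of the unit-root characters of a family are linearly independent.
\end{abstract}
\maketitle

\section{Introduction}\label{SecInt}

Consider the pencil of hypersurfaces $X_\lambda\subset\Ps^n_{\F_q}$ given by
\begin{equation}\label{eqFam}
\sum_{i=0}^n x_i^d+\lambda\prod_{i=0}^n x_i^{a_i}=0,\qquad \sum a_i=d,
\end{equation}
where the characteristic $p$ does not divide $d$. If all $a_i$ equal $1$, this is the Dwork family of degree $d=n+1$. For the quintic, Candelas, de la Ossa and Rodriguez-Villegas \cite{CdOV} expressed the zeta-function of $X_\lambda$ in terms of $\lambda$. Kloosterman \cite{Klo} did this for all monomial deformations: he solved the $p$-adic Picard-Fuchs equation by hypergeometric series, and factored the zeta-function according to classes of monomial types.

We ask the converse question: how much does the zeta-function know about $\lambda$? It cannot distinguish $\lambda$ from $\lambda^p$, so at most $O(q/\log q)$ zeta-functions occur when $p$ is fixed. For large $d$ there are far more Weil polynomials than parameters, and one expects few coincidences beyond the obvious ones.

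An expectation of this kind was formulated by Poonen \cite{Poo}, following an idea of Kayal. His Hypothesis~Z says that some one-parameter family of abelian varieties has pairwise distinct zeta-functions over every large prime field. A family of elliptic curves can produce about $q^{1/2}$ zeta-functions, and no more. For families of higher rank the usual tool is the Chebotarev theorem for the mod $\ell$ monodromy, as in the work of Chavdarov \cite{Cha} and Kowalski \cite{Kow}, and the resulting exponents get worse as the rank grows. We are not aware of any one-parameter family that was known to produce $q^{c}$ zeta-functions for some $c>1/2$.

We show that in fixed characteristic one can take $c$ arbitrarily close to $1$.

\subsection{Monomial deformations}\label{ssMon}
Call two smooth members of a pencil over $\F_q$ \emph{equivalent} if their zeta-functions agree over some finite extension of $\F_q$. Let $R(q)$ be the number of ordered pairs of parameters in $\F_q$ giving equivalent members. The diagonal shows that $R(q)\gg q$.

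\begin{Thm}\label{thmMon}
Fix a pencil (\ref{eqFam}) and a prime $p\nmid d$, and let $q$ run through the powers of $p$. Then $R(q)=O(q^{1+\varepsilon})$ in each of the following cases.
\begin{enumerate}
\item The Dwork family of degree $d\geq4$, with
\[\varepsilon=\min\left(\frac{4}{d+2},\frac{8d^3}{2^d}\right).\]
\item The Dwork quintic, with $\varepsilon=1/3$. For $q\equiv\pm1\bmod 5$ one can take $\varepsilon=1/4$.
\item Any pencil with $n\geq2$ even, $d\geq(n+1)^3$ and all $a_i$ prime to $pd$, with $\varepsilon=16(n+1)!/d^{n-2}$. For $q\equiv1\bmod d$ one can take $\varepsilon=16(n+1)!/d^{n-1}$.
\end{enumerate}
\end{Thm}

The proof is in Section~\ref{SecFer}. By the Cauchy-Schwarz inequality these pencils have $\gg q^{1-\varepsilon}$ distinct zeta-functions for large $q$. Moreover, for every $\eta>0$, all but $O(q^{1-\eta})$ parameters are determined by the zeta-function up to $q^{\varepsilon+\eta}$ possibilities. For $n=2$ we obtain pencils of plane curves whose Jacobians fall into $\gg q^{1-96/d}$ geometric isogeny classes, for $q\equiv 1\bmod d$.

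\subsection{Arbitrary families}\label{ssGen}
Theorem~\ref{thmMon} comes from a result on an arbitrary pure $\ell$-adic sheaf $\cF$ on a curve $C$ over a finite field. Here two points of $C(\F_q)$ are equivalent if their Frobenius eigenvalues agree up to roots of unity.

Let $\g$ be the Lie algebra of the geometric monodromy group. The generic $p$-adic slopes of Frobenius define a dominant rational coweight $\nu$ of $\g$. We set
\[\gamma:=\sum_\alpha\langle\alpha,\nu\rangle,\]
where $\alpha$ runs through the simple roots of $\g$ modulo the action of $\pi_1(C)$ (Definition~\ref{defGamma}).

\begin{Thm}\label{thmMain}
The number of equivalent pairs in $C(\F_q)\times C(\F_q)$ is
\[O\left(q^{1+\frac{2}{\gamma+2}}\right),\]
and each equivalence class has $O(q^{\frac12+\frac{1}{2\gamma+2}})$ elements. In particular, for large $q$ there are $\gg q^{\gamma/(\gamma+2)}$ classes.
\end{Thm}

See Section~\ref{SecCount} for the proof. No slopes need to be computed in order to apply this result. Let $s$ be the number of $\pi_1(C)$-orbits of simple ideals of $\g$ in which the logarithm of some local monodromy has a non-zero component. Then $\gamma\geq s/6$, by Corollary~\ref{corLower}.

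The theorem also covers exponential sums. Fisher \cite{Fis} and Wan \cite{Wan} proved distinctness results for the Kloosterman sums over $\F_{p^r}$ when $p$ is large with respect to $r$. In the opposite range we obtain the following (Example~\ref{exaKl}).

\begin{Cor}\label{corKl}
Fix an odd prime $p$. The sums $\sum_{x\in\F_q^*}e^{2\pi i\Tr(x+t/x)/p}$, with $t\in\F_q^*$, take $\gg q^{1-4/(p+3)}$ distinct values.
\end{Cor}

\subsection{Unit roots}\label{ssUnit}
Each simple root $\alpha$ with $\delta=\langle\alpha,\nu\rangle>0$ yields a $p$-adic character of $\pi_1(C)$, the unit root of a suitable $F$-isocrystal. The zeta-function of a fiber determines the values of these characters up to boundedly many choices. Together the characters define an \emph{abelian} tower of curves. For a family of elliptic curves this is essentially the Igusa tower (cf.\ \cite{KaLT}).

We need two facts on this tower. First, the reduction modulo $p^k$ of such a character has conductor $O(p^{k/\delta})$. This rests on logarithmic decay, which goes back to Dwork and Sperber \cite{DS}. Its relation with slope gaps and ramification is due to Kramer-Miller \cite{KM1}, \cite{KM2}. We include a proof of the version that we use.

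Second, the characters are independent. We deduce this from the $p$-adic transcendence theorem of Waldschmidt and Emsalem, in the spirit of Serre's work on abelian representations \cite{Ser}.

Hence for every $Q$ the tower contains a cover with conductor $O(Q)$ and an abelian Galois group of order about $Q^\gamma$. For large $\gamma$, the Weil bound for its characters nearly separates the points of $C(\F_q)$.

\begin{Rem}
We do not prove that the zeta-function determines the Frobenius orbit of the parameter exactly. Our constants depend on the family and on $p$. The results therefore say nothing about prime fields, and they do not prove Hypothesis~Z.
\end{Rem}

Section~\ref{SecNot} contains our notation. In Section~\ref{SecSlope} we define $\gamma$ and bound it from below. In Section~\ref{SecRam} we bound the ramification of the unit-root characters. In Section~\ref{SecCount} we prove their independence and deduce Theorem~\ref{thmMain}. Section~\ref{SecFer} treats deformations of Fermat hypersurfaces and some further examples.

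\section{Notation}\label{SecNot}
The following data are fixed:
\begin{itemize}
\item a finite field $\F_{q_0}$ of characteristic $p$,
\item a prime $\ell\neq p$ and a field isomorphism $\Qb_\ell\cong\Qb_p$,
\item a smooth geometrically connected curve $C/\F_{q_0}$,
\item a pure lisse $\Qb_\ell$-sheaf $\cF$ on $C$.
\end{itemize}
The letter $q$ denotes a power of $q_0$, and implied constants do not depend on $q$. Let $v$ be the valuation on $\Qb_p$ with $v(p)=1$, and let $\log$ be the $p$-adic logarithm with $\log p=0$. Thus $\log w=0$ if and only if $w$ is a root of unity times a rational power of $p$.

We write $\pi_1^\geo(C)$ for the geometric fundamental group. For $x\in C(\F_q)$ let $\Frob_x\in\pi_1(C)$ be a geometric Frobenius element relative to $\F_q$, and set $\deg x:=[\F_q:\F_{q_0}]$. The \emph{slopes} of a sheaf at $x$ are the numbers $v(\beta)/v(q)$, where $\beta$ runs through the eigenvalues of $\Frob_x$, counted with multiplicity.

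\begin{Def}
Two points $x,y\in C(\F_q)$ are \emph{equivalent} if the eigenvalues of $\Frob_x$ and $\Frob_y$ on $\cF$ agree up to order and up to roots of unity. The number of ordered equivalent pairs is $R(q)$.
\end{Def}

For the primitive middle cohomology of a pencil of hypersurfaces this is the relation of Subsection~\ref{ssMon}. Deleting finitely many closed points of $C$ changes $R(q)$ by $O(q)$ and the size of a class by $O(1)$. We may therefore shrink $C$ freely, and we assume that $C$ is affine. The points of the smooth completion outside $C$ are the \emph{boundary points}.

\section{Slopes and monodromy}\label{SecSlope}

We start by collecting three known results.

\begin{Thm}[L.~Lafforgue, Abe, Drinfeld-Kedlaya]\label{thmKnown}
Let $\cV$ be an irreducible lisse $\Qb_\ell$-sheaf with determinant of finite order, on a smooth connected curve over $\F_{q_0}$.
\begin{enumerate}
\item The Frobenius eigenvalues of $\cV$ at $\F_q$-points are algebraic numbers of bounded degree. They have absolute value $1$ at all places not above $p$, including the infinite ones, and valuation $O(\log q)$ at the places above $p$.
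\item There is an overconvergent $F$-isocrystal with coefficients in $\Qb_p$ having the same Frobenius eigenvalues as $\cV$ at every point.
\item Outside finitely many closed points the slopes of $\cV$ are constant, and consecutive slopes differ by at most $1$.
\end{enumerate}
\end{Thm}

These are \cite[Th\'eor\`eme VII.6]{Laf}, \cite[Theorem 4.4.1]{Abe} and \cite[Theorem 1.3.3]{DK}, respectively.

Let $\g\subset\End(\cF)$ be the Lie algebra of the Zariski closure of the image of $\pi_1^\geo(C)$. It is semisimple \cite[1.3.9, 3.4.1]{Del}. Let $G$ be its adjoint group. Choose a pinning of $G$, with maximal torus $T$ and set of simple roots $\Delta$. Conjugation gives a homomorphism
\[\Ad:\pi_1(C)\to\Aut(\g)=G\rtimes\Aut(\Delta),\]
where $\Aut(\Delta)$ is the automorphism group of the Dynkin diagram. Let $\Gamma$ be the image of $\pi_1(C)$ in $\Aut(\Delta)$, and let $C'\to C$ be the corresponding connected Galois cover. The curve $C'$ is geometrically connected over a finite extension of $\F_{q_0}$, and the image of $\pi_1^\geo(C')$ is Zariski dense in $G$. Hence the irreducible representation $V_\mu$ of $G$ with highest weight $\mu$ defines a sheaf on $C'$ to which Theorem~\ref{thmKnown} applies.

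For $x\in C'(\F_q)$ choose $t_x\in T(\Qb_\ell)$, conjugate in $G$ to the semisimple part of $\Ad(\Frob_x)$, such that $v(\alpha(t_x))\leq0$ for all $\alpha\in\Delta$. Define a dominant rational coweight $\nu_x$ by
\[\langle\mu,\nu_x\rangle=-v(\mu(t_x))/v(q).\]
The smallest slope of $V_\mu$ at $x$ is $-\langle\mu,\nu_x\rangle$. Let $\omega_\alpha$, for $\alpha\in\Delta$, be the fundamental weights, multiplied by a common positive integer so as to be characters of $T$. Theorem~\ref{thmKnown}(3), applied to the $V_{\omega_\alpha}$, shows that $\nu_x$ equals a fixed coweight $\nu$ outside finitely many closed points.

Moving $x$ by a deck transformation changes $\nu_x$ by the corresponding element of $\Gamma$, so $\nu$ is $\Gamma$-invariant. We shrink $C$ so that $\nu_x=\nu$ for all $x$.

\begin{Def}\label{defGamma}
For an orbit $o\in\Delta/\Gamma$ set $\delta_o:=\langle\alpha,\nu\rangle$, where $\alpha\in o$. Set
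\[S:=\{o\in\Delta/\Gamma\colon\delta_o>0\},\qquad\gamma:=\sum_{o\in S}\delta_o.\]
\end{Def}

The weight $\mu_o:=\sum_{\alpha\in o}\omega_\alpha$ is $\Gamma$-invariant. Hence $V_{\mu_o}$ extends to $G\rtimes\Gamma$, with $\Gamma$ fixing a highest weight vector. This gives a sheaf $\cV_o$ on $C$. It has determinant of finite order, and it remains irreducible on $C'$.

\begin{Lem}\label{lemUnit}
The slopes of $\cV_o$ are constant, the two smallest differ by $\delta_o$, and $\delta_o\leq1$. For $o\in S$ let $u_o(x)$ be the eigenvalue of $\Frob_x$ on $\cV_o$ of smallest valuation. Then the vector $(\log u_o(x))_{o\in S}$ takes $O(1)$ values on each equivalence class in $C(\F_q)$.
\end{Lem}

\begin{proof}
Let $e=\#\Gamma$. A point $x\in C(\F_q)$ lifts to a point $x'\in C'(\F_{q^e})$, and the slopes at $x$ and $x'$ coincide. For $\alpha\in o$ the character $\mu_o-\alpha$ is a weight of $V_{\mu_o}$, and every weight other than $\mu_o$ is obtained from one of these by subtracting simple roots. This gives the gap $\delta_o$. It is at most $1$ by Theorem~\ref{thmKnown}(3).

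The number $u_o(x)^e=\mu_o(t_{x'})$ is a fixed Laurent monomial in the $\alpha(t_{x'})$. Each $\alpha(t_{x'})$ is an eigenvalue of $\Frob_x^e$ on $\g\subset\End(\cF)$, hence the $e$-th power of a quotient of two eigenvalues of $\Frob_x$ on $\cF$. Since $\log$ kills roots of unity, the last statement follows.
\end{proof}

By Grothendieck's monodromy theorem, an open subgroup of the inertia group at a boundary point acts on $\cF$ through a one-parameter unipotent group. We call a generator $N\in\g$ of its Lie algebra a \emph{monodromy logarithm}.

\begin{Prop}\label{prpLower}
Let $\s$ be a simple ideal of $\g$ with highest root $\theta$, and let $N_\s$ be the component in $\s$ of a monodromy logarithm. If $N_\s\neq0$, then $\langle\theta,\nu\rangle\geq1$. If $N_\s$ is regular nilpotent, then $\langle\alpha,\nu\rangle=1$ for all simple roots $\alpha$ of $\s$.
\end{Prop}

\begin{proof}
Take a connected finite \'etale cover $C''$ of $C'$ on which all local monodromy is unipotent and whose boundary points are rational over its field of constants $\F_q$. On $C''$ the ideal $\s$ is a geometrically irreducible non-constant sheaf. Twist it by a rational power of $p$ so that its smallest slope, which was $-\langle\theta,\nu\rangle$, becomes $0$.

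We use Deligne's argument for integrality at the boundary. The Euler product shows that the $L$-function of the twisted sheaf has $v$-integral coefficients. This $L$-function is the reversed characteristic polynomial of Frobenius on $H^1_c$, so the eigenvalues on $H^1_c$ are $v$-integral. Since $H^0=0$, the inertia invariants at a boundary point inject into $H^1_c$. Undoing the twist, we find that a Frobenius element $\Phi$ at the boundary point in question has slopes at least $-\langle\theta,\nu\rangle$ on $\ker(\ad N_\s)\subset\s$.

We have $\Ad(\Phi)N_\s=q^{-1}N_\s$, which proves the first statement. If $N_\s$ is regular, we may conjugate it to the sum of the simple root vectors. It lies in a unique Borel subalgebra of $\s$, which $\Ad(\Phi)$ therefore normalizes, and all simple roots of $\s$ take the value $q^{-1}$ on $\Ad(\Phi)$. Write $\theta=\sum n_\alpha\alpha$. The highest root vector lies in $\ker(\ad N_\s)$ and has slope $-\sum n_\alpha$. Hence $\sum n_\alpha\langle\alpha,\nu\rangle\geq\sum n_\alpha$. Since $n_\alpha>0$ and $\langle\alpha,\nu\rangle\leq1$, all $\langle\alpha,\nu\rangle$ equal $1$.
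\end{proof}

\begin{Cor}\label{corLower}
If $N_\s\neq0$, then the $\Gamma$-orbit of $\s$ contributes at least $1/6$ to $\gamma$, and at least $1/2$ if $\s$ is of type $A$ or $C$. If $N_\s$ is regular, then the contribution is at least $1$, and for types $B$ and $C$ it equals the rank of $\s$.
\end{Cor}

\begin{proof}
The contribution is $\sum_o\delta_o$, where $o$ runs through the orbits of the stabilizer of $\s$ on the simple roots of $\s$. We have $\langle\theta,\nu\rangle=\sum_o(\sum_{\alpha\in o}n_\alpha)\delta_o$. The inner sums are at most $6$ for all types, and at most $2$ for types $A$ and $C$. Types $B$ and $C$ have no diagram automorphisms.
\end{proof}

\section{Ramification of unit-root characters}\label{SecRam}

\begin{Def}
Let $0<\delta\leq1$. A continuous homomorphism $H:\pi_1(C)\to\Z_p$ has \emph{rate} $\delta$ if there is a constant $c$ such that, for all $k\geq0$, every character factoring through $H\bmod p^k$ has Swan conductor at most $cp^{k/\delta}$ at all boundary points.
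\end{Def}

This property is unaffected by multiplying $H$ by a non-zero scalar, so it makes sense for $\Q_p$-valued homomorphisms. A homomorphism to a finite extension $E$ of $\Q_p$ has rate $\delta$ if all its coordinates in a $\Q_p$-basis have. The Swan conductor of a product of characters is at most the maximum of their conductors, so the homomorphisms of rate $\delta$ form a vector space.

The next result is essentially contained in \cite{KM1}, \cite{KM2}.

\begin{Prop}\label{prpRam}
Let $\cV$ be as in Theorem~\ref{thmKnown}, on the curve $C$. Suppose that its slopes are constant and that the two smallest differ by $\delta>0$. Let $u(x)$ be the eigenvalue of $\Frob_x$ of smallest valuation. Then there are a finite extension $E/\Q_p$ and a continuous homomorphism $h:\pi_1(C)\to E$ of rate $\delta$ with $h(\Frob_x)=\log u(x)$ for all $x$.
\end{Prop}

\begin{proof}
Let $M$ be the isocrystal of Theorem~\ref{thmKnown}(2). It has coefficients in some finite extension $E$, with ring of integers $\cO$. After enlarging $E$ we twist $M$ by a rational power of $p$ so that its smallest slope is $0$. This does not change $\log u(x)$. As the slopes are constant, $M$ has a convergent unit-root subobject $M_0$ of rank one \cite{KaSF}. It corresponds to a character $\chi:\pi_1(C)\to\cO^*$ whose value at $\Frob_x$ is the unit eigenvalue \cite{Crew}. Set $h=\log\chi$.

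Swan conductors do not change under extension of the ground field. We may therefore assume that the boundary points are rational, that $\cO$ has residue field $\F_{q_0}$, and that $\cO$ contains an element $\varpi$ with $v(\varpi)=\delta v(q_0)$. Let $z$ be a local parameter at a boundary point. Let $\Lambda$ be the $p$-adic completion of $\cO((z))$, and let $\sigma$ be the $\cO$-linear lift of Frobenius with $\sigma(z)=z^{q_0}$.

For $f\in\Lambda$ let $P_m(f)\geq0$ be the pole order of $f$ modulo $\varpi^m$. The elements with $P_m(f)=O(m)$ form the overconvergent ring $\Lambda^\dagger$. It is a discrete valuation ring and is dense in $\Lambda$. The Frobenius of $M$ is given by $y\mapsto A\sigma(y)$, for an invertible matrix $A$ over $\Lambda^\dagger[1/p]$.

\emph{Step 1: choice of a basis.} Work over $\Lambda[1/p]$. On $M/M_0$ the Frobenius divided by $\varpi$ has non-negative slopes. Its iterates are therefore bounded, and it preserves a $\Lambda$-lattice. Lift a basis of this lattice to $M$, multiply the lifts by a high power of $p$, and put a generator of $M_0$ in front. In this basis the upper left entry of the Frobenius matrix is a unit, and all other entries are divisible by $\varpi$.

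Now approximate this basis by one defined over $\Lambda^\dagger[1/p]$, with transition matrix congruent to the identity modulo $\varpi$. We obtain
\[A=a\begin{pmatrix}1&B\\B'&D\end{pmatrix},\]
where $a$ is a unit of $\Lambda^\dagger$ and $B,B',D$ have entries in $\varpi\Lambda^\dagger$. The line $M_0$ is spanned by a column vector $(1,y)$, with the entries of $y$ in $\Lambda$. Frobenius multiplies this vector by $U_0:=a(1+B\sigma(y))$, and
\begin{equation}\label{eqFix}
y=B'+D\sigma(y)-y\,B\sigma(y).
\end{equation}

\emph{Step 2: pole orders.} For an integer $c\geq1$ set
\[\cR_c:=\Big\{\sum_{m\geq0}\varpi^mf_m\colon f_m\in z^{-c(q_0^m-1)}\cO[[z]]\Big\}.\]
This is a closed subring of $\Lambda$, because $(q_0^m-1)+(q_0^j-1)\leq q_0^{m+j}-1$. The ring $\cR:=\bigcup_c\cR_c[1/z]$ consists of the $f\in\Lambda$ with $P_m(f)=O(q_0^m)$. From this description we see that $\Lambda^\dagger\subset\cR$, that $f\in\Lambda$ lies in $\cR$ whenever $pf$ does, and that each element of $\cR\cap\varpi\Lambda$ lies in some $\cR_c$.

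For $c$ large, every entry $b$ of $B,B',D$ can be written as $\sum_{j\geq1}\varpi^jb_j$ with $b_j\in z^{-cj}\cO[[z]]$. For $j\geq1$ and $m\geq0$ we have
\[j+q_0(q_0^m-1)\leq q_0^{m+j}-1,\]
so $b\,\sigma(\cR_c)\subset\cR_c$. The right hand side of (\ref{eqFix}) is thus a contraction on vectors over $\Lambda$ that preserves vectors over $\cR_c$. Its fixed point $y$ has entries in $\cR_c$, and hence $U_0\in\cR$.

\emph{Step 3: taking logarithms.} Let $\Lambda^\ur$ be the completed maximal unramified extension of $\Lambda$. Choose a unit $Y_0\in\Lambda^\ur$ with $\sigma(Y_0)=U_0Y_0$. The absolute Galois group of $\F_{q_0}((z))$ acts on $Y_0$ through $\chi^{\pm1}$; the sign plays no role. Choose $e\geq1$ with $\chi^e\equiv1\bmod p^2\varpi$. Then $Y_0^e$ is Galois invariant modulo $p^2\varpi$, so it is congruent to some $f\in\cO((z))$. Set $Y=Y_0^e/f$. Then
\[U:=\sigma(Y)/Y=U_0^ef/\sigma(f)\]
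lies in $\cR$, and $U=1+p^2b$ with $b\in\varpi\Lambda$. Hence $b$ lies in some $\cR_c$, and so does
\[w:=\log U=\sum_{i\geq1}(-1)^{i-1}\frac{p^{2i}}{i}b^i.\]
The element $L:=\log Y$ satisfies $\sigma(L)-L=w$, and $\tau(L)-L=\pm e\,h(\tau)$ for $\tau$ in the local Galois group.

\emph{Step 4: conductors.} Let $W=W(\F_{q_0})$ and let $\Lambda_0$ be the $p$-adic completion of $W((z))$, so that $\Lambda^\ur=\cO\otimes_W\Lambda_0^\ur$. Let $F$ be the lift to $\Lambda_0^\ur$ of the $p$-th power map with $F(z)=z^p$. A $\Z_p$-linear map $\cO\to\Z_p$ has the form $\Tr_{W/\Z_p}\circ\phi$, with $\phi:\cO\to W$ a $W$-linear map. The element $L':=\sum_{0\leq i<v(q_0)}F^i\phi(L)$ satisfies
\[F(L')-L'=\phi(w),\qquad\tau(L')-L'=\pm\Tr_{W/\Z_p}\phi(e\,h(\tau)).\]
Embed $\Lambda_0$ in the Witt vectors of $\F_{q_0}((z))$ by $z\mapsto[z]$. Then the above coordinate of $\pm e\,h$ is the Artin-Schreier-Witt homomorphism attached to $\phi(w)=\sum_jc_j[z]^{-j}$.

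Modulo $p^k$ the terms with $j\leq0$ are unramified, and finitely many other terms remain. Recall that the characters attached to a Witt vector $(r_0,\dots,r_{k-1})$ have Swan conductor at most the maximum of $p^{k-1-i}$ times the pole order of $r_i$ (see \cite{Bry}). Suppose $j>0$ and $v(c_j)=i<k$. The homomorphism modulo $p^k$ attached to $c_j[z]^{-j}$ factors through the one modulo $p^{k-i}$ attached to $p^{-i}c_j[z]^{-j}$. Its conductors are therefore at most $jp^{k-i-1}$.

Since $P_m(w)=O(q_0^m)$ and $v(\varpi^m)=\delta v(q_0^m)$, the condition $v(c_j)=i$ forces $j=O(p^{i/\delta})$. As $\delta\leq1$, we get $jp^{k-i-1}=O(p^{k/\delta})$, uniformly in $i$ and $j$.
\end{proof}

For $o\in S$ we denote by $h_o$ the homomorphism attached to $\cV_o$. It has rate $\delta_o$, and $h_o(\Frob_x)=\log u_o(x)$.

\section{Counting in the unit-root tower}\label{SecCount}

\begin{Prop}\label{prpCount}
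Let $H_1,\dots,H_g:\pi_1(C)\to\Z_p$ have rates $\delta_1,\dots,\delta_g$, and set $\kappa=\sum\delta_j$. Suppose that their restrictions to $\pi_1^\geo(C)$ are linearly independent. For $b\in\Z_p^g$ let $m_b$ be the number of $x\in C(\F_q)$ with $(H_j(\Frob_x))_j=b$. Then
\[\sum_bm_b^2=O\left(q^{1+\frac{2}{\kappa+2}}\right),\qquad\max_bm_b=O\left(q^{\frac12+\frac{1}{2\kappa+2}}\right).\]
\end{Prop}

\begin{proof}
Let $Q\geq1$, and let $k_j$ be the largest integer with $p^{k_j}\leq Q^{\delta_j}$. The group $\Pi=\prod\Z/p^{k_j}\Z$ has order at least $p^{-g}Q^\kappa$. Write $H=(H_1,\dots,H_g)$. For a character $\psi$ of $\Pi$ set
\[\Sigma_\psi:=\sum_{x\in C(\F_q)}\psi(H(\Frob_x)).\]
The image of $\pi_1^\geo(C)$ under $H$ has finite index in $\Z_p^g$. Hence the number of $\psi$ for which $\psi\circ H$ is geometrically trivial is bounded independently of $Q$. For these we have $\Sigma_\psi=O(q)$.

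Every $\psi\circ H$ has Swan conductors $O(Q)$. If it is geometrically non-trivial, then $H^0_c=H^2_c=0$, and $\dim H^1_c=O(Q)$ by the Grothendieck-Ogg-Shafarevich formula. The Weil bound gives $\Sigma_\psi=O(Q\sqrt q)$. By orthogonality,
\begin{align*}
\sum_bm_b^2&\leq\frac{1}{\#\Pi}\sum_\psi|\Sigma_\psi|^2=O(q^2Q^{-\kappa}+Q^2q),\\
m_b&\leq\frac{1}{\#\Pi}\sum_\psi|\Sigma_\psi|=O(qQ^{-\kappa}+Q\sqrt q).
\end{align*}
Take $Q=q^{1/(\kappa+2)}$ in the first line and $Q=q^{1/(2\kappa+2)}$ in the second.
\end{proof}

We want to apply this to the $h_o$. Zariski density of the monodromy does not suffice, since it does not exclude a relation with irrational $p$-adic coefficients. For this we need a transcendence result.

\begin{Thm}[Waldschmidt, Emsalem]\label{thmEms}
Let $b_1,\dots,b_m\in\Qb_p$ be linearly independent over $\Q$. The vectors $(\log w_1,\dots,\log w_m)$, with $w_j\in\Qb^*$ and $\sum b_j\log w_j=0$, span a finite-dimensional $\Q$-vector space.
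\end{Thm}

This is the hyperplane case of Emsalem's theorem \cite{Ems} on subspaces without non-zero rational points, which is deduced from \cite{Wal}; see also \cite{Roy}. For $m=2$ it follows from the $p$-adic six exponentials theorem.

\begin{Thm}\label{thmIndep}
The restrictions to $\pi_1^\geo(C)$ of the $h_o$, for $o\in S$, are linearly independent over $\Qb_p$.
\end{Thm}

\begin{proof}
In this proof $x$ runs through the points of $C'$ with values in finite fields, so that $u_o(x)=\mu_o(t_x)$. Fix one such point $x_0$.

Suppose that $\sum c_oh_o$ vanishes on $\pi_1^\geo(C)$, with the $c_o$ not all zero. Then $\sum c_o\log\mu_o(t_x)$ is a constant times $\deg x$. Choose a basis $b_1,\dots,b_m$ of the $\Q$-span of the $c_o$ such that $c_o=\sum_jn_{oj}b_j$ with $n_{oj}\in\Z$. Set $\mu_j=\sum_on_{oj}\mu_o$. These characters are non-zero, since the $\mu_o$ are linearly independent. We have
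\[\sum_jb_j\log\frac{\mu_j(t_x)^{\deg x_0}}{\mu_j(t_{x_0})^{\deg x}}=0.\]
Set $\mu=\mu_1$. By Theorem~\ref{thmEms} the numbers $\log\mu(t_x)$ span a finite-dimensional $\Q$-vector space. Hence the $\mu(t_x)$ lie in a subgroup of $\Qb^*$ of finite rank, and there is a number field $K$ containing some positive power of each of them.

Let $w=\mu(t_x)$. The conjugates of $w$ over $K$ differ from $w$ by roots of unity. Its norm to $K$ is therefore $\zeta w^{[K(w):K]}$, with $\zeta$ a root of unity in $K(w)$. By Theorem~\ref{thmKnown}(1) the degree of $w$ is bounded, and hence so is the order of $\zeta$. After replacing $\mu$ by a fixed multiple we may thus assume that $\mu(t_x)\in K$ for all $x$.

By Theorem~\ref{thmKnown}(1) and Kronecker's theorem, $\mu(t_x)$ is determined up to a root of unity of $K$ by its valuations above $p$, and these are $O(\log q)$. So $\mu(t_x)$ takes $O((\log q)^{[K:\Q]})$ values on $C'(\F_q)$.

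Write $\mu=\sum n_o\mu_o$ and $h=\sum n_oh_o$, so that $h(\Frob_x)=\log\mu(t_x)$. By Proposition~\ref{prpRam}, applied on $C'$, the restriction of $h$ to $\pi_1(C')$ has rate $\min_{o\in S}\delta_o$. If some coordinate of $h$ were non-zero on $\pi_1^\geo(C')$, then Proposition~\ref{prpCount} with $g=1$ would show that the number of its values on $C'(\F_q)$ grows at least like a positive power of $q$. Hence $h$ vanishes on $\pi_1^\geo(C')$.

Thus $\log\mu(t_x)$ is a constant times $\deg x$. The same holds for $v(\mu(t_x))=-\langle\mu,\nu\rangle v(q)$. Therefore $\mu(t_x)^{\deg x_0}/\mu(t_{x_0})^{\deg x}$ is a root of unity of $K$. Replacing $\mu$ once more by a multiple, we obtain
\[\mu(t_x)=\beta^{\deg x}\quad\text{for all }x,\]
where $\beta\in K$ is an $\ell$-adic unit.

Let $P(\tau,Z)$, for $\tau\in G$, be the polynomial in $Z$ whose coefficients are the regular class functions on $G$ determined by $P(t,Z)=\prod_{\mu'}(Z-\mu'(t))$ for $t\in T$. Here $\mu'$ runs through the Weyl orbit of $\mu$. The continuous function $\tau\mapsto P(\Ad\tau,\beta^{\deg\tau})$ on $\pi_1(C')$ vanishes on all Frobenius elements, so it is zero by the Chebotarev theorem. Hence $P(\tau,1)=0$ on the image of $\pi_1^\geo(C')$, and by density on all of $G$. This says that $T$ is covered by the kernels of finitely many non-zero characters, a contradiction.
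\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $S$ is empty there is nothing to prove. Otherwise take a finite extension $E$ containing the values of all $h_o$, and expand each $h_o$ in a $\Q_p$-basis of $E$. By Theorem~\ref{thmIndep} the exterior product of the restrictions of the $h_o$ to $\pi_1^\geo(C)$ is non-zero. By multilinearity we can pick one coordinate $H_o$ of each $h_o$ such that the $H_o$ are linearly independent on $\pi_1^\geo(C)$. After scaling they are $\Z_p$-valued, and Proposition~\ref{prpCount} applies with $\kappa=\gamma$.

By Lemma~\ref{lemUnit} there is a constant $c$ such that each equivalence class $\mathcal{K}$ meets at most $c$ fibers of $x\mapsto(H_o(\Frob_x))_o$. Let $\mathcal{K}_b$ be its intersection with the fiber over $b$. Then $\#\mathcal{K}\leq c\max m_b$, and
\[R(q)=\sum_{\mathcal{K}}(\#\mathcal{K})^2\leq c\sum_{\mathcal{K}}\sum_b(\#\mathcal{K}_b)^2\leq c\sum_bm_b^2.\]
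This gives both upper bounds. The number of classes is at least $(\#C(\F_q))^2/R(q)$.
\end{proof}

\section{Deformations of Fermat hypersurfaces \& Examples}\label{SecFer}

Consider a pencil (\ref{eqFam}) with $n\geq2$ and all $a_i$ prime to $pd$. Set $\xi=(-\lambda/d)^d\prod a_i^{a_i}$. Let $C$ be the open subset of the $\lambda$-line where $\xi\neq0,1$, and let $\cF$ be the primitive middle cohomology of the family.

As in \cite{Klo}, a \emph{monomial type} is a vector $\kv\in(\Z/d\Z)^{n+1}$ with $\sum k_i=0$. Modulo multiples of $(a_0,\dots,a_n)$, the monomial types are the characters of the group of diagonal automorphisms of the family. Over $\overline{\F}_p$ the sheaf $\cF$ is the sum of the corresponding eigensheaves $\cF_\kv$. The group $\pi_1(C)$ permutes these, multiplying $\kv$ by powers of $q_0$.

We use the following $\ell$-adic counterpart \cite{KaDw} of the hypergeometric formulas of \cite{Klo}. For the local monodromy of hypergeometric sheaves see \cite[Section 8.4]{KaES}. We write tame characters as \emph{exponents} in $\Q/\Z$.

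\begin{Thm}[Katz]\label{thmKatz}
Geometrically, $\cF_\kv$ is the pull-back of a tame irreducible hypergeometric sheaf $\cH_\kv$ on the $\xi$-line minus $\{0,1,\infty\}$, or is zero. The exponents of $\cH_\kv$ at $0$ and $\infty$ are obtained by cancelling the common entries of the two lists
\[(j/d\colon j\in\Z/d\Z)\quad\text{and}\quad(\beta\colon a_i\beta=-k_i/d,\ i=0,\dots,n).\]
Each exponent has a single Jordan block. The monodromy at $1$ is a non-trivial pseudo-reflection, and it is unipotent if the two lists have the same sum.
\end{Thm}

A different sign convention replaces $\kv$ by $-\kv$, which is harmless. The sums of the lists are $(d-1)/2$ and $(d-n-1)/2$. Hence for $n$ even the monodromy at $1$ is a transvection.

\begin{Def}
A monomial type $\kv$ is \emph{good} if
\begin{enumerate}
\item $\cH_\kv$ has rank at least $2$,
\item no non-zero translation of $\Q/\Z$ preserves both of its lists of exponents, and
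\item either $n$ is even, or all exponents of $\cH_\kv$ at $\infty$ are $0$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lemIdeal}
Let $\kv$ be good and let $m$ be the rank of $\cH_\kv$. Then $\g$ acts on $\cF_\kv$ through a single simple ideal $\s_\kv$. This ideal is $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ or, only if $n$ and $m$ are odd, $\mathfrak{so}_m$.

If $\kv'$ is good of the same rank and $\s_{\kv'}=\s_\kv$, then $\cH_{\kv'}$ is a rank one twist of $\cH_\kv$ or of its dual. If moreover $m\geq3$, then the exponents of $\cH_{\kv'}$ are the images of those of $\cH_\kv$ under a single map $\beta\mapsto\pm\beta+c$.
\end{Lem}

\begin{proof}
By tameness, the monodromy group of $\cH_\kv$ is topologically generated by a hypergeometric group in the sense of Beukers and Heckman. Condition (2) says that this group is not Kummer induced. By (3) it is infinite, which excludes the remaining imprimitive cases, as the exponents are rational. Its Lie algebra is therefore $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ or $\mathfrak{so}_m$, in the standard representation \cite[Theorems 5.3, 5.8, 6.5]{BH}. An orthogonal group contains no transvection, and for $m$ even no unipotent element with a single Jordan block. The remaining algebras are simple.

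Suppose $\s_{\kv'}=\s_\kv$. The two $m$-dimensional representations of this algebra are isomorphic or dual. Hence, after dualizing if necessary, the two sheaves are irreducible and isomorphic on an open normal subgroup of the fundamental group. The space of homomorphisms for this subgroup is a rank one sheaf, and it gives the twist.

If $m\geq3$, then no non-trivial scalar multiple of a pseudo-reflection is a pseudo-reflection. The rank one sheaf is then unramified at $1$. Being tame, it is a Kummer sheaf, and twisting by it translates the exponents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMon}]
By Theorem~\ref{thmMain} it suffices to show that $2/(\gamma+2)\leq\varepsilon$. We take for $q_0$ the smallest power of $p$ satisfying the congruence in question, and $q_0=p$ if there is none.

(1) Let $J\subset\{1,\dots,d-1\}$ have $m\geq3$ elements, and suppose that the elements of its complement have sum $0$ modulo $d$. Let $\kv_J$ have as entries the negatives of these $d-1-m$ elements, followed by $m+1$ zeroes. Its exponents are $(j/d)_{j\in J}$ at $0$ and $(0,\dots,0)$ at $\infty$. Hence $\kv_J$ is good, and the monodromy logarithm at $\infty$ has a regular component in $\s_{\kv_J}$.

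For $J=\{1,\dots,d-1\}$ the sheaf is self-dual, so its ideal is of type $B$ or $C$ and has rank $\lfloor(d-1)/2\rfloor$. Corollary~\ref{corLower} gives $\gamma\geq(d-2)/2$, that is, $2/(\gamma+2)\leq4/(d+2)$.

Next we count the sets $J$. Choose $b$ with $2^{b-1}<d\leq2^b$. The subset sums of $\{1,2,4,\dots,2^{b-1}\}$ cover $\Z/d\Z$. Hence at least $2^{d-1-b}\geq2^{d-2}/d$ subsets of $\{1,\dots,d-1\}$ have sum $0$. At most $d$ of them have a complement with fewer than three elements. So for some $m\geq3$ there are at least $2^{d-2}/d^2-1$ sets $J$ of size $m$.

By Lemma~\ref{lemIdeal}, two of these sets give the same ideal only if $J'=\pm J$, since the translation must preserve the exponents at $\infty$. They therefore give ideals in the same $\Gamma$-orbit only if $J'=uJ$ with $u\in(\Z/d\Z)^*$. Each orbit contributes at least $1$ to $\gamma$. Thus $\gamma\geq2^{d-2}/d^3-1/d$, and $2/(\gamma+2)\leq8d^3/2^d$.

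(2) The type $(0,0,0,0,0)$ contributes $2$ to $\gamma$, by the proof of (1). In addition there are the following good types of rank two:
\[\begin{array}{c|c|c|c}
\kv&\text{exponents at }0&\text{exponents at }\infty&\text{differences up to sign}\\\hline
(0,0,0,1,4)&2/5,\ 3/5&0,\ 0&(1/5,\ 0)\\
(0,0,0,2,3)&1/5,\ 4/5&0,\ 0&(2/5,\ 0)\\
(0,1,1,4,4)&2/5,\ 3/5&1/5,\ 4/5&(1/5,\ 2/5)\\
(0,2,2,3,3)&1/5,\ 4/5&2/5,\ 3/5&(2/5,\ 1/5)
\end{array}\]
The last column is invariant under twisting and dualizing. By Lemma~\ref{lemIdeal} we obtain four distinct ideals $\mathfrak{sl}_2$, and each contains a regular component of a monodromy logarithm over $\xi=1$.

Up to the order of the entries, multiplication by $-1$ fixes each type, and multiplication by $2$ interchanges the first two and the last two. The four ideals thus form four $\Gamma$-orbits if $q_0\equiv\pm1\bmod5$, and two orbits otherwise. Hence $\gamma\geq6$ or $\gamma\geq4$, respectively.

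(3) Write $k_i=-a_ij_i$ with $j_i\in\Z/d\Z$. The exponents of $\cH_\kv$ at $0$ are the $j/d$ with $j\notin\{j_0,\dots,j_n\}$. There are $d^n$ monomial types, and any $n$ of the $j_i$ can be chosen freely. As $n\geq2$, at most $(n+1)\binom{n+1}{2}d^{n-1}\leq d^n/2$ types satisfy $(n+1)(j_i-j_l)=0$ for some $i\neq l$.

For the other types the $j_i$ are distinct. No non-zero translation preserves the set $\{j_0,\dots,j_n\}$, since its order would divide $n+1$. These types are therefore good, of rank $d-n-1\geq3$.

By Lemma~\ref{lemIdeal} the ideal $\s_\kv$ is of type $A$ or $C$, and it determines $\{j_0,\dots,j_n\}$ up to sign and translation. So at most $2d(n+1)!$ of our types give the same ideal, and we obtain at least $d^{n-1}/(4(n+1)!)$ ideals. Each contains a non-zero component of a monodromy logarithm over $\xi=1$.

If $q_0\equiv1\bmod d$, then $\Gamma$ preserves each ideal, and Corollary~\ref{corLower} gives $\gamma\geq d^{n-1}/(8(n+1)!)$. In general the $\Gamma$-orbits have fewer than $d$ elements, and we lose at most a factor $d$.
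\end{proof}

\begin{Exa}
Let $d\geq27$ be odd with $p\nmid d(d-2)$. Part (3) applies to the plane curves $x^d+y^d+z^d+\lambda xyz^{d-2}=0$. Jacobians that are isogenous over $\overline{\F}_p$ have the same Frobenius eigenvalues up to roots of unity. Hence for large $q\equiv1\bmod d$ the members over $\F_q$ have $\gg q^{1-96/d}$ pairwise non-isogenous Jacobians.
\end{Exa}

\begin{Exa}
For abelian varieties the congruence on $q$ can be avoided. Let $f_1,\dots,f_g\in\F_p[t]$ be distinct monic irreducible polynomials, and let $E_i/\F_p(t)$ be an elliptic curve with $j$-invariant $1/f_i$. Take $\cF=\bigoplus H^1(E_i)$. The monodromy logarithm at $f_i=0$ is non-zero on the $i$-th summand only. Hence $\g=\mathfrak{sl}_2^g$, the group $\Gamma$ is trivial, and $\gamma=g$. The fibers of $E_1\times\dots\times E_g$ over $\F_q$ therefore meet $\gg q^{g/(g+2)}$ geometric isogeny classes, for all large powers $q$ of $p$.
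\end{Exa}

\begin{Exa}\label{exaKl}
Let $p$ be odd, and let $\Kl(t)$ be the sum in Corollary~\ref{corKl}. Up to sign it is the trace of Frobenius on the rank two Kloosterman sheaf $\mathcal{K}l$. This sheaf is pure, has Frobenius determinant $q$ and geometric monodromy $\mathrm{SL}_2$, and has non-trivial unipotent monodromy at $0$ \cite{KaGK}. Let $\cF$ be the sum of its pull-backs under $t\mapsto b^2t$, for $b\in\F_p^*/\pm1$. The Galois conjugates of $\Kl(t)$ are the $\Kl(b^2t)$. Hence $\Kl(t)=\Kl(t')$ implies that $t$ and $t'$ are equivalent.

After the substitution $t=y^2$, the wild inertia at $\infty$ acts on the adjoint of the $b$-th summand through the trivial character and the Artin-Schreier characters of $\pm4by$. No two summands are therefore twists of each other. As in Lemma~\ref{lemIdeal} they give $(p-1)/2$ distinct ideals $\mathfrak{sl}_2$, each stable under $\pi_1(C)$. So $\gamma=(p-1)/2$, and Corollary~\ref{corKl} follows from Theorem~\ref{thmMain}.
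\end{Exa}

\begin{thebibliography}{99}
\bibitem{Abe} T.~Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).
\bibitem{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
\bibitem{Bry} J.-L.~Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier 33 (1983).
\bibitem{CdOV} P.~Candelas, X.~de la Ossa and F.~Rodriguez-Villegas, \emph{Calabi-Yau manifolds over finite fields, II}, Fields Inst. Commun. 38 (2003).
\bibitem{Cha} N.~Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997).
\bibitem{Crew} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations}, Proc. Sympos. Pure Math. 46, Part 2 (1987).
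\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DK} V.~Drinfeld and K.~S.~Kedlaya, \emph{Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. 13 (2017), arXiv:1604.00660.
\bibitem{DS} B.~Dwork and S.~Sperber, \emph{Logarithmic decay and overconvergence of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).
\bibitem{Ems} M.~Emsalem, \emph{Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Z_p$-extension est triviale}, J. Reine Angew. Math. 382 (1987).
\bibitem{Fis} B.~Fisher, \emph{Distinctness of Kloosterman sums}, Contemp. Math. 133 (1992).
\bibitem{KaSF} N.~M.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).
\bibitem{KaGK} N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, 1988.
\bibitem{KaES} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, 1990.
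\bibitem{KaDw} N.~M.~Katz, \emph{Another look at the Dwork family}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, 2009.
\bibitem{KaLT} N.~M.~Katz, \emph{Lang-Trotter revisited}, Bull. Amer. Math. Soc. 46 (2009).
\bibitem{Klo} R.~Kloosterman, \emph{The zeta function of monomial deformations of Fermat hypersurfaces}, Algebra Number Theory 1 (2007).
\bibitem{Kow} E.~Kowalski, \emph{The large sieve, monodromy and zeta functions of curves}, J. Reine Angew. Math. 601 (2006).
\bibitem{KM1} J.~Kramer-Miller, \emph{The monodromy of $F$-isocrystals with log-decay}, arXiv:1612.01164.
\bibitem{KM2} J.~Kramer-Miller, \emph{The monodromy of unit-root $F$-isocrystals with geometric origin}, arXiv:1812.02803.
\bibitem{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem{Poo} B.~Poonen, \emph{Using zeta functions to factor polynomials over finite fields}, arXiv:1710.00970.
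\bibitem{Roy} D.~Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory 41 (1992).
\bibitem{Ser} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.
\bibitem{Wal} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981).
\bibitem{Wan} D.~Wan, \emph{Minimal polynomials and distinctness of Kloosterman sums}, Finite Fields Appl. 1 (1995).
\end{thebibliography}

\end{document}
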